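# A short proof that spectral order is monotone, and the bound 1 for Giroux torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Juhász and Kang proved that the spectral order of a contact 3-manifold is at most that of any codimension-zero submanifold with convex boundary. They deduced that Giroux torsion forces order at most 2. We prove the first theorem by exchanging two handlebodies, without the Honda–Kazez–Matić gluing construction. For the second we use a complex with five generators, which gives the conjectured bound 1.

## 1. Introduction

The spectral order $\mathbf o\in\mathbb N\cup\{\infty\}$ refines the Heegaard Floer contact class. It was defined for closed contact 3-manifolds by Kutluhan, Matić, Van Horn-Morris and Wand [KMVW], and extended to manifolds with convex boundary by them and by Juhász and Kang [JK]. Below, $(M,\xi)$ is a compact contact 3-manifold with convex, possibly empty, boundary.

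**Theorem A** ([JK, Theorem 1]). *If $N\subset\operatorname{Int}M$ is a compact codimension-zero submanifold with convex boundary, then $\mathbf o(M,\xi)\le\mathbf o(N,\xi|_N)$.*

**Theorem B.** *If $(M,\xi)$ has Giroux torsion, that is, contains*
$$\bigl(T^2\times[0,1],\ \ker(\cos 2\pi s\,d\theta_1-\sin 2\pi s\,d\theta_2)\bigr),$$
*then $\mathbf o(M,\xi)\le 1$.*

### Previous work

The proof of Theorem A in [JK] rests on the gluing construction of [HKM2]. It uses contact-compatible diagrams, three auxiliary collar layers with their own Heegaard surfaces, and a separate lemma for components of $M\setminus N$ that miss $\partial M$. Juhász and Zemke [JZ] later described the gluing map by contact handles. This suggests a proof by induction over a relative handle decomposition, with four types of handle, though I know of no written version for $\mathbf o$.

For Giroux torsion, the best bound I know of is $\mathbf o\le2$ [JK, Theorem 2]. It uses a Sarkar–Wang diagram with five arcs and 52 intersection points, and the chain was later corrected by Orbegozo Rodriguez [OR]. The bound 1 is asked for in [JK, Question 2] and recorded as a conjecture in [OR]. Its analogue in symplectic field theory is due to Latschev and Wendl [LW].

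### What is new

The proof of Theorem A (§3) has one topological step and one observation about domains. It needs no gluing theorem, collar layers, handle induction or removal of balls.

For closed $M$, I take the idea of the topological step from the proof of [HKM1, Theorem 4.5]. The added point is that it also works when $\partial M\neq\emptyset$, provided the whole page of $N$ is placed inside the *domain* of the new monodromy. The observation about domains is the one that shows in [HKM1] that the contact generator is a cycle. The resulting inclusion of complexes has the same form as the maps in [HKM2] and [JK].

Theorem B improves the bound from 2 to 1. Its proof (§4) uses three arcs and five generators, and the only holomorphic curves it counts are four embedded rectangles. The model is a relative open book of the kind introduced by Van Horn-Morris [VHM].

## 2. Definitions and standard facts

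Coefficients are in $\mathbb F_2$. We use convex surface theory in the usual way [Gi1, Ho]. Edges are Legendrian and are rounded when needed. By Giroux flexibility, only the dividing sets matter when we glue along convex surfaces.

### Partial open books

A disc in a convex surface is *standard* if it has Legendrian boundary and meets the dividing set in one arc.

Let $F$ be a compact oriented surface without closed components, possibly disconnected. The *product handlebody* $H(F)$ with page $F$ is $F\times[0,1]$, with $\partial F\times[0,1]$ collapsed to $\partial F$, carrying the tight contact structure with dividing set $\partial F$. Equivalently, it is made of tight balls glued along standard discs, one for each arc of a system that cuts $F$ into discs. This gives:

**(F1)** Gluing $H(F)$ to $H(F')$ along disjoint standard discs gives $H(F\cup F')$, where the pages are glued along the corresponding boundary arcs.

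A *partial open book* $(S,P,h)$ consists of a page $S$, a subsurface $P$ cut off by disjoint properly embedded *frontier arcs*, and an embedding $h:P\to S$ that is the identity on $P\cap\partial S$. The contact manifold it supports is $H\cup Q$, where $H=H(S)$ and $Q=H(P)$. The bottom of $Q$ is glued to $P$ in the top of $H$, and the top of $Q$ to $h(P)$ in the bottom of $H$.

A standard disc of $\partial Q$ around each frontier arc is left unglued. We call these discs the *windows* of $Q$. When there are none, we have an ordinary supporting open book [To].

The next fact is what makes spectral order definable in the first place. See [HKM1, Theorem 1.1 and §2] and [EO], and [Gi2, To] for closed manifolds.

**(F2)** Every compact contact 3-manifold with convex boundary splits into two product handlebodies $H\cup Q$, with $Q$ meeting the boundary in disjoint standard discs. Every such splitting defines a supporting partial open book. Its monodromy is obtained by passing upward through $Q$ and then through $H$.

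### Spectral order

Let $\mathbf a=\{a_i\}$ be disjoint arcs in $P$, properly embedded in $S$, that contain a *basis*. A basis is a family whose complement retracts onto $\overline{S\setminus P}$, or is a disc in the closed case.

Push the ends of $a_i$ forward along $\partial S$ to get an arc $a_i'$ crossing $a_i$ once, at $x_i$. The two arcs cut out two *thin triangles* in $P$, which occupy opposite quadrants at $x_i$. Glue $P$ to $-S$ along $P\cap\partial S$, and put
$$\Sigma=P\cup-S,\qquad \alpha_i=a_i\cup a_i,\qquad \beta_i=a_i'\cup h(a_i'),\qquad \mathbf x=\{x_i\}.$$
Each component of $P\setminus\mathbf a$ that misses the frontier receives a basepoint outside the thin triangles.

*Domains* are required to avoid $\partial\Sigma$ and the basepoints. Equivalently, a domain vanishes on the half $P$ outside the thin triangles, and along $\partial S$ outside their bases.

Let $D$ be a domain from $\mathbf y$ to $\mathbf w$ in $(\Sigma,\boldsymbol\beta,\boldsymbol\alpha)$. Write $e$ for the Euler measure and $|\mathbf y|$ for the number of cycles in the permutation of $\mathbf y$. The Maslov index [Li] and the quantity $J_+$ are
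$$\mu(D)=e(D)+n_{\mathbf y}(D)+n_{\mathbf w}(D),\qquad J_+(D)=\mu(D)-2e(D)+|\mathbf y|-|\mathbf w|. \tag{1}$$
The Floer differential splits as $\partial=\partial_0+\partial_1+\cdots$, where $\partial_r$ counts curves with $J_+=2r$.

The order of $(S,P,h,\mathbf a)$ is the least $k$ for which there are chains $c_0,\dots,c_k$ with
$$\sum_{r=0}^k\partial_rc_r=\mathbf x,\qquad \sum_{r=0}^{k-j}\partial_rc_{r+j}=0\quad(1\le j\le k), \tag{2}$$
and is $\infty$ if there is no such $k$. As in [KMVW, JK], it does not depend on the generic almost complex structure. The *spectral order* $\mathbf o$ is its minimum over all supporting partial open books and all $\mathbf a$.

## 3. Proof of Theorem A

**Lemma 1.** *If $(S,P,h)$ supports $N$, then $M$ is supported by a partial open book $(\hat S,\hat P,\hat h)$ with $S\subset\hat P$ and $\hat h|_P=h$. Moreover, $S$ is cut off from $\hat S$ by properly embedded arcs disjoint from $P$.*

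*Proof.* Let $N=H\cup Q$ be the given splitting. By (F2), split $\overline{M\setminus N}=H'\cup Q'$, with pages $S'$ and $P'$. By an isotopy of $\overline{M\setminus N}$, shrink the windows of $Q'$ and slide them along the dividing set until they miss the windows of $Q$. Now exchange the handlebodies:
$$\hat H=H'\cup Q,\qquad \hat Q=H\cup Q'.$$

The first union is along the windows of $Q$. The second is along those windows of $Q'$ that lie in $\partial N$. By (F1), both are product handlebodies, with pages $\hat S=S'\cup P$ and $\hat P=S\cup P'$. Since $H\subset\operatorname{Int}M$, the set $\hat Q\cap\partial M$ consists of the remaining windows of $Q'$. By (F2), the splitting $M=\hat H\cup\hat Q$ defines a partial open book for $M$. Here $\hat P$ is regarded as a subsurface of $\hat S$ through the bottom face of $\hat Q$.

A point $p\in P\subset S$ passes upward through $\hat Q$ inside $H$. It then passes through $\hat H$ inside $Q$ and arrives at $h(p)$. So $\hat h|_P=h$.

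Finally, $P'$ is attached to $S$ along arcs of $\partial S\setminus P$, and the frontier of $\hat P$ lies in $P'\setminus S$. Hence the rest of $\partial S$ lies in $\partial\hat S$. ∎

**Lemma 2.** *In the diagram of any partial open book, let $D\ge0$ be a domain from $\mathbf y$ to $\mathbf w$, and suppose $x_i\in\mathbf y$. Then $x_i\in\mathbf w$, the domain $D$ vanishes near $x_i$, and $\partial D$ contains no part of $\alpha_i$ or $\beta_i$.*

*Proof.* Let $n_i,n_i'$ be the multiplicities of $D$ in the thin triangles at $x_i$. The other two quadrants have multiplicity zero. So the corner condition at $x_i$, valid for every domain, is
$$n_i+n_i'=[x_i\in\mathbf w]-[x_i\in\mathbf y], \tag{3}$$
where a bracket is 1 if its statement holds and 0 otherwise. If $D\geq 0$ and $x_i\in\mathbf y$, this forces $x_i\in\mathbf w$ and $n_i=n_i'=0$. The parts of $\partial D$ on $\alpha_i$ and $\beta_i$ are then multiples of these circles. They vanish near $x_i$, so they are zero. ∎

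Taking $\mathbf y=\mathbf x$ shows that all these diagrams are admissible.

*Proof of Theorem A.* Choose $(S,P,h,\mathbf a)$ realizing $\mathbf o(N,\xi|_N)$, and apply Lemma 1. Add disjoint arcs in $\hat P$, in general position, until the family contains a basis. For example, cut off a collar of each frontier arc and cut the rest into discs.

The old diagram lies inside the new one. Let $\mathbf x'$ be the set of points $x_j$ on the new arcs, and define
$$\iota(\mathbf y)=\mathbf y\cup\mathbf x'.$$
This map sends the contact generator to the contact generator. It suffices to show that it commutes with every $\partial_r$, because it then carries solutions of (2) to solutions of (2).

Let $D\ge0$ be a domain starting at $\iota(\mathbf y)$. By Lemma 2, it ends at some $\iota(\mathbf w)$, vanishes on the new thin triangles, and has boundary on the old curves only. Each component of $\overline{\hat S\setminus S}$ misses the old curves and meets $\partial\hat S$, so $D$ vanishes on and near it. Thus $D$ is a domain from $\mathbf y$ to $\mathbf w$ in the old diagram. Conversely, every old domain is a domain in the new diagram.

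Use the cylindrical formulation [Li], with a generic almost complex structure for the new diagram and its restriction for the old one. Since $D$ vanishes near $\mathbf x'$, a holomorphic curve with domain $D$ consists of the constant strips at $\mathbf x'$ and a curve for the old diagram. So the two moduli spaces coincide.

The Euler and point measures in (1) are unchanged, and both cycle counts increase by the number of new arcs. Hence $\mu$ and $J_+$ are unchanged, and $\partial_r\iota=\iota\partial_r$. ∎

## 4. Proof of Theorem B

### 4.1 The model

Let $S$ be the cylinder $[-4,5]\times\mathbb R/\mathbb Z$, with oriented coordinates $(t,\theta)$, minus three tiny round holes centred at $(-3,0)$, $(0,0)$ and $(4,0)$. Let $m_0,m_1,m_2,m_3$ be vertical circles, oriented upward, that alternate with the holes from left to right. Put
$$\phi=\delta_1\delta_2\delta_3\,\tau_1^{-3}\tau_2^{-4},$$
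where the $\delta_j$ are the right-handed Dehn twists about the holes and $\tau_j$ is the right-handed twist about $m_j$.

Let $a_0,a_1,a_2$ be the arcs given by the straight segments from $(0,0)$ to $(-3,0)$, $(4,0)$ and $(4,1)$, respectively. Let $P$ be a neighbourhood of these arcs, and let $N_0$ be the contact manifold supported by $(S,P,\phi|_P)$.

**Lemma 3.** *The manifold $N_0$ embeds in the interior of every $(M,\xi)$ with Giroux torsion. As a sutured manifold, it is the exterior of the Hopf link with two meridional sutures on each torus. The classes $m_1,m_2$ form a basis of $H_1(N_0)$, and $m_3=-m_1-2m_2$.*

*Proof.* **The contact form.** Consider the integral covectors
$$\ell_0=(-1,-1),\qquad \ell_1=(1,0),\qquad \ell_2=(0,1),\qquad \ell_3=(-1,-2),$$
which we also regard as maps $T^2\to\mathbb R/\mathbb Z$. Let $\gamma(s)$, $s\in I$, be the polygonal path $\ell_0\ell_1\ell_2\ell_3$, with its two corners rounded and its two ends slightly prolonged. Since $\det(\ell_{j-1},\ell_j)=1$, the argument of $\gamma$ has positive derivative. So $\lambda=\gamma(s)$ is a contact form on $X=T^2\times I$.

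The path starts in the open lower half-plane, crosses the upper half-plane once, and ends in the lower one. Apply the integral shear $(\gamma_1,\gamma_2)\mapsto(\gamma_1-n\gamma_2,\gamma_2)$. For any $\varepsilon>0$ and large $n$, the argument then stays in $(-2\pi\varepsilon,2\pi)$. Hence $X$ embeds in the standard layer $T^2\times[-\varepsilon,1]$. In particular, $X$ is tight.

A torsion layer in $M$ can be pushed off the convex boundary. It then extends to $T^2\times[-\varepsilon,1]$ for some $\varepsilon>0$, because a characteristic foliation determines the germ of a contact structure. So $X$ embeds in $\operatorname{Int}M$.

**The open book.** Choose a partition of unity $\chi_0,\dots,\chi_3$ on $I$ as follows. Near $\ell_j$, including the rounded or prolonged part, $\chi_j=1$. Along the edge $\ell_{j-1}\ell_j$, the function $\chi_j=1-\chi_{j-1}$ increases and crosses $\frac12$ transversely. Set
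$$\Phi=\sum_j\chi_j(s)\,e^{2\pi i\ell_j}:X\to\mathbb C.$$

The solutions of $\ell_{j-1}(v_j)=\ell_j(v_j)=1$ are
$$v_1=(1,-2),\qquad v_2=(1,1),\qquad v_3=(-3,1).$$
The Reeb field is tangent to the tori and spans $\ker\gamma'(s)$. It therefore has a positive multiple $V$ that equals $v_j$ over the $j$th edge and moves along the segment from $v_j$ to $v_{j+1}$ over the corner $\ell_j$. We have $d\Phi(V)=2\pi i\Phi$. So $\arg\Phi$ fibres the complement of $\Phi^{-1}(0)$, and the time-one flow of $V$ is the return map. Orient the pages by $d\lambda$. There are three regions to examine.

- *Over the $j$th edge*, $V$ generates a free circle action. The zero set of $\Phi$ is the single orbit $\{\chi_j=\frac12,\ \ell_j-\ell_{j-1}=\frac12\}$. So the page is the annulus of orbits with one hole, and the return map is the identity.

- *Near $\ell_j$*, the page is the annulus $\{\ell_j=0\}$. The cores, oriented so that $d\lambda(\partial_s,m_j)>0$, are
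$$m_0=(1,-1),\qquad m_1=(0,1),\qquad m_2=(-1,0),\qquad m_3=(2,-1).$$
Since $v_2-v_1=3m_1$ and $v_3-v_2=4m_2$, the two corners contribute $\tau_1^{-3}$ and $\tau_2^{-4}$.

- *Near a binding circle*, use the coordinates $z=\ell_j$ and $\Phi=re^{2\pi i\varphi}$. Then $V=\partial_z+\partial_\varphi$. The function $\Phi e^{-2\pi iz}$ is a positively oriented coordinate on the annulus of orbits, so $(\partial_z,\partial_r)$ orients the page. To obtain the monodromy relative to the binding, replace $V$ by $\rho(r)\partial_z+\partial_\varphi$, with $\rho$ increasing from 0 to 1. This contributes the right-handed twist $\delta_j$.

Thus the page is $S$ and the monodromy is $\phi$.

**The embedding.** The form $\lambda$ is positive on the oriented boundary of the page. At the two ends this holds because $\gamma$ was prolonged. A slightly trimmed page is therefore a Liouville surface, and a thin neighbourhood of it is $H(S)$.

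Outside this neighbourhood, the modified flow sweeps each $a_i$ through a disc with boundary $a_i\cup\phi(a_i)$. These discs are disjoint, and each boundary meets the dividing set twice. Make the discs convex with Legendrian boundary. They are standard because $X$ is tight. Adding their neighbourhoods to $H(S)$ gives $N_0\subset X$.

The surface $S\setminus P$ consists of two annuli, which are collars of the two ends of the cylinder. The complement of $N_0$ is swept out by these collars, up to a collar of $\partial X$. So $N_0\cong X$, with two sutures parallel to $m_0$ on one torus and two parallel to $m_3$ on the other. As $\det(m_0,m_3)=1$, this is the Hopf link exterior with meridional sutures. The homology statement follows from the vectors above. ∎

The sutured Floer homology of a link exterior with meridional sutures is its link Floer homology [Ju, Proposition 9.2]. For the Hopf link, this has rank one in each of four $\mathrm{Spin}^c$ structures and vanishes in the others [OS]. Therefore
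$$\dim SFH(-N_0,-\Gamma,\mathfrak s)\le1\quad\text{for every }\mathfrak s. \tag{4}$$

### 4.2 Five generators

We draw the diagram on $S$ and shrink the thin triangles. Then $x_i$ appears at both common endpoints of $a_i$ and $b_i:=\phi(a_i)$, and the thin triangles become the wedges between these two arcs.

Away from the holes, $\phi$ is the shear $(t,\theta)\mapsto(t,\theta+t)$. So $b_0,b_1,b_2$ are the straight segments from $(0,0)$ to $(-3,-3)$, $(4,4)$ and $(4,5)$, except near their ends. At each end, $b_i$ starts at the endpoint of $a_i$ and spirals clockwise, through less than a full turn, until it reaches the direction of its segment.

At the middle hole the spirals are as follows, with angles rounded to whole degrees.

| Arc | From | To | Crosses, in order |
|---|---|---|---|
| $b_0$ | $180^\circ$ | $-135^\circ$ | $a_2$, $a_1$ |
| $b_1$ | $0^\circ$ | $-315^\circ$ | $a_0$ |
| $b_2$ | $14^\circ$ | $-309^\circ$ | $a_1$ (at a point $\sigma$), $a_0$ |

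At the right hole there is one spiral crossing, $\sigma'\in a_1\cap b_2$. At the left hole there is none. The straight parts cross as follows:

- $a_0\cap b_0$ at $t=-1,-2$;
- $a_1\cap b_1$ and $a_2\cap b_2$ at $t=1,2,3$;
- $a_1\cap b_2$ at $t=\frac45,\frac85,\frac{12}5,\frac{16}5$;
- $a_2\cap b_1$ at $t=\frac43,\frac83$.

Let $p_i\in a_i\cap b_i$ be the point with $|t|=2$. Let $q',q\in a_2\cap b_1$ be the points with $t=\frac43$ and $t=\frac83$, respectively.

To a point of $a_i\cap b_k$ we assign a loop. It follows $b_k$ from the middle hole to the point, returns along $a_i$, and closes up along the upper half of that hole. The *weight* of the point is the class of this loop in $H_1(N_0)$, written in the basis $m_1,m_2$. In the sum over a generator the closing arcs cancel. So a generator has the same $\mathrm{Spin}^c$ structure as $\mathbf x$ exactly when its total weight is zero [Ju, §4].

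To read off a weight, take a horizontal line just below $\theta=0$. The holes cut it into four pieces, numbered 0 to 3. Add $m_j$ for each upward crossing of piece $j$, and subtract $m_j$ for each downward crossing.

The initial spiral of $b_0$ contributes $-m_2$. Those of $b_1$ and $b_2$ each contribute $m_1-m_2$. The point $\sigma'$ has weight $(m_1-m_2)+4m_2+m_3=m_2$. The full list is:

| | $b_0$ | $b_1$ | $b_2$ |
|---|---|---|---|
| $a_0$ | $x_0\,(0,0)$; $(0,-1)$; $p_0\,(-1,-1)$ | $(1,-1)$ | $(1,-1)$ |
| $a_1$ | $(0,0)$ | $x_1\,(0,0)$; $(1,0)$; $p_1\,(1,1)$; $(1,2)$ | $\sigma\,(0,0)$; $(1,0)$; $(1,1)$; $(1,2)$; $(1,3)$; $\sigma'\,(0,1)$ |
| $a_2$ | $(0,0)$ | $q'\,(1,0)$; $q\,(1,1)$ | $x_2\,(0,0)$; $(1,0)$; $p_2\,(1,1)$; $(1,2)$ |

Consider a generator of total weight zero. Only $p_0$ has negative first coordinate. If the generator omits $p_0$, all its first coordinates are zero, which forces $x_1$, then $x_2$, then $x_0$. If it contains $p_0$, its other two points lie in the lower right $2\times2$ block and have total weight $(1,1)$.

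So the $\mathrm{Spin}^c$ summand of $\mathbf x$ has exactly five generators:
$$\mathbf x,\qquad \mathbf y_1=\{p_0,p_1,x_2\},\qquad \mathbf y_2=\{p_0,x_1,p_2\},$$
$$\mathbf g=\{p_0,\sigma,q\},\qquad \mathbf g'=\{p_0,\sigma',q'\}.$$
The first three have three cycles each, and the last two have two.

### 4.3 The differential

**Periodic domains.** These form a group isomorphic to $H_2(N_0)=\mathbb Z$. Consider the components of $\Sigma\setminus\boldsymbol\alpha$ and $\Sigma\setminus\boldsymbol\beta$ that contain the right end of the cylinder. Each is a four-holed sphere, bounded by the two sutures of the right torus together with $\alpha_1,\alpha_2$ or $\beta_1,\beta_2$, respectively. Their difference $\Pi$ generates the periodic domains, and $e(\Pi)=0$.

By (3), $n_{\mathbf x}(\Pi)=0$, so $\mu(\Pi)=0$. Hence $\mu$ and $J_+$ of a domain between two of our generators depend only on those generators.

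Also, $\partial\Pi$ contains $\alpha_1$ and $\alpha_2$ with coefficients $\pm1$. So $\Pi$ has multiplicities $+1$ and $-1$ in the two wedges at $x_1$, and likewise at $x_2$.

**Four rectangles.** Starting at the middle hole, the narrow strip between $a_1$ and $a_2$ contains an embedded rectangle with corners $x_2,\sigma,p_1,q$. The narrow strip between $b_1$ and $b_2$ contains one with corners $x_1,\sigma,p_2,q$. Neither contains $p_0$. By (3), they go from $\mathbf g$ to $\mathbf y_1$ and $\mathbf y_2$, respectively.

The half-turn $(t,\theta)\mapsto(4-t,-\theta)$ preserves each of $a_1,a_2,b_1,b_2$. It carries these two rectangles to rectangles from $\mathbf g'$ to $\mathbf y_1$ and $\mathbf y_2$.

Each of the four rectangles vanishes in both wedges at one of $x_1,x_2$. Adding a nonzero multiple of $\Pi$ therefore creates a negative multiplicity, so each rectangle is the only nonnegative domain between its ends. An empty embedded rectangle has $\mu=1$ and $e=0$, and contributes 1 to the differential [SW]. By (1), these four have $J_+=1+2-3=0$.

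**The gradings of $\mathbf x$.** Ignore $a_2$ and $b_2$ for the moment. For $n=-2,-1,0$, let $E_n$ be the region of the remaining diagram that agrees, away from the middle hole, with the parallelogram
$$\{0\le\theta\le1,\ \ n\le t-\theta\le n+1\}.$$
The region $E_{-1}$ is a quadrilateral. In $E_{-2}$ and $E_0$, the spirals replace the corner at the hole by three corners, the middle one being $x_1$ and $x_0$, respectively. So these two regions are hexagons. Put
$$D=E_{-2}+2E_{-1}+E_0,\qquad e(D)=-\tfrac12+0-\tfrac12=-1.$$

At the crossings with $t=\pm1$ and at the two remaining spiral crossings, the multiplicities of $D$ are $0,1,2,1$ in cyclic order. These points are therefore not corners of $D$. At each of $p_0,p_1,x_0,x_1$, the domain occupies exactly one quadrant, and it vanishes near $x_2$.

Thus $D$ is a domain from $\mathbf y_1$ to $\mathbf x$ in the full diagram, with $\mu(D)=-1+\frac12+\frac12=0$. Adding a rectangle shows that domains from $\mathbf g$ or $\mathbf g'$ to $\mathbf x$ have
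$$\mu=1,\qquad J_+=1+2+2-3=2.$$

**Conclusion.** In the relative Maslov grading, $\mathbf g,\mathbf g'$ have degree 1 and $\mathbf x,\mathbf y_1,\mathbf y_2$ have degree 0. The whole differential on this summand is therefore
$$\partial_0\mathbf g=\partial_0\mathbf g'=\mathbf y_1+\mathbf y_2,\qquad \partial_1\mathbf g=\kappa\,\mathbf x,\qquad \partial_1\mathbf g'=\kappa'\,\mathbf x,$$
for some $\kappa,\kappa'\in\mathbb F_2$. If $\kappa=\kappa'$, then $\partial$ has rank 1 and the homology has dimension 3, contradicting (4). Hence
$$\partial_0(\mathbf g+\mathbf g')=0,\qquad \partial_1(\mathbf g+\mathbf g')=\mathbf x.$$

This is (2) with $k=1$, $c_0=0$ and $c_1=\mathbf g+\mathbf g'$. So $\mathbf o(N_0)\le1$. By Lemma 3 and Theorem A, $\mathbf o(M,\xi)\le1$. ∎
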